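\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\newtheorem{lem}[defin]{Lemma}
\newtheorem{thm}[defin]{Theorem}
\newtheorem{cor}[defin]{Corollary}
\newtheorem{hypothesis}[defin]{Hypothesis}
\newtheorem{prop}[defin]{Proposition}
\newtheorem{remark}[defin]{Remark}
\newtheorem{notation}[defin]{Notation}
\newtheorem{fact}[defin]{Fact}

\newcommand{\fct}[2]{{}^{#1}#2}
\newcommand{\ba}{\bar{a}}
\newcommand{\bb}{\bar{b}}
\newcommand{\bc}{\bar{c}}
\newcommand{\bd}{\bar{d}}
\newcommand{\seq}[1]{\langle #1 \rangle}
\newcommand{\rest}{\upharpoonright}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\gtp}{\operatorname{gtp}}
\newcommand{\gS}{\operatorname{gS}}
\newcommand{\LS}{\operatorname{LS}}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\nf}[1]{\mathrel{\downarrow_{#1}}}

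\title{Infinitary stability theory without amalgamation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the stability spectrum of tame abstract elementary classes (AECs) that may fail amalgamation. We first remove the amalgamation hypothesis from Vasey's characterization of stability:

\begin{thm}\label{main-ab}
For every $\LS(K)$-tame AEC $K$, these conditions are equivalent:
\begin{enumerate}
\item $K$ is Galois stable in at least one cardinal $\ge \LS(K)$.
\item The Galois types of length one do not have the order property.
\item For some $\mu \le \lambda_0 < \beth_{(2^{\LS(K)})^+}$, every $\lambda \ge \lambda_0$ satisfying $\lambda^{<\mu} = \lambda$ is a Galois stability cardinal of $K$.
\end{enumerate}
\end{thm}

For universal classes we obtain an exact spectrum, again with no amalgamation:

\begin{thm}\label{univ-ab}
If $K$ is a Galois stable universal class, then there are $\kappa \le \lambda_0 < \beth_{(2^{\LS(K)})^+}$ such that, for all $\lambda \ge \lambda_0$, $K$ is Galois stable in $\lambda$ if and only if $\lambda^{<\kappa} = \lambda$.
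\end{thm}

Examples in ZFC show that the bound $\beth_{(2^{\LS(K)})^+}$ is optimal for each of these cardinals, that the usual order property cannot be used in Theorem \ref{main-ab}, and that Theorem \ref{univ-ab} does not extend to all tame AECs.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A first-order theory that is stable in one cardinal is stable in many, and Shelah's stability spectrum theorem \cite[Chapter III]{shc} says in which. For abstract elementary classes (AECs), Vasey \cite[Theorem 4.13]{vasey-inf} proved the following. If $K$ is $\LS(K)$-tame and has amalgamation, then stability in some cardinal $\ge \LS(K)$ is equivalent to failure of the order property, and also to stability in every $\lambda = \lambda^{<\mu} \ge \lambda_0$, for suitable $\mu \le \lambda_0$ below $H_1 := \beth_{(2^{\LS(K)})^+}$.

That proof passes from types of elements to types of infinite sequences. It does so through the stability transfer of Grossberg and VanDieren \cite{gv} and Boney's count of long types \cite{boney-long}, both of which use amalgamation. Leung \cite{leung} later built stable tame AECs whose first stability cardinals are cofinal in $H_1$. His examples fail amalgamation, so the upper and the lower bound concerned different families of classes.

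Here we show that the upper bound holds for all tame AECs (Theorem \ref{main-ab}, proved as Theorem \ref{main}). Thus $H_1$ is the exact Hanf number for stability among $\LS(K)$-tame AECs. The idea is to stay with types of length one, and to let the order property compare \emph{types} with parameters, without asking that the types be realized together. In the absence of amalgamation, one can count either all types over a model or, as in \cite{vasey-inf}, only those realized in one extension. We prove the theorem for both ways of counting.

It is then natural to ask whether the condition $\lambda^{<\mu} = \lambda$ can be made necessary as well as sufficient. Counting all types, we obtain three answers.

\begin{enumerate}
\item For universal classes it can (Theorem \ref{univ-ab}, proved as Theorem \ref{univ}). By Galois Morleyization, the same is true of AECs that admit intersections and are $(<\aleph_0)$-short over the empty set (Corollary \ref{short-cor}).
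\item For every $(<\aleph_0)$-tame AEC, the first-order trichotomy holds: the class is unstable, or it is stable but not in any $\lambda < \lambda^{\aleph_0}$, or it is stable on a tail beginning below $H_1$ (Corollary \ref{trichotomy}).
\item For $\LS(K)$-tame AECs in general it cannot: there is one that is stable in the strong limit cardinals of cofinality $\aleph_0$ and unstable in those of cofinality $\aleph_1$ (Proposition \ref{gap-ex}).
\end{enumerate}

The change of order property is forced. Proposition \ref{hidden-ex} gives a $(<\aleph_0)$-tame AEC that is stable in every infinite $\lambda$, yet has the usual order property and $2^\lambda$ types of pairs over some model of size $\lambda$. In particular, Boney's formula for the number of long types is false without amalgamation, a point left open in \cite[Section 3]{boney-long}.

Several earlier results are close to ours. The spectrum theorem is known for homogeneous model theory \cite{sh3}. For tame AECs with a monster model, Vasey \cite{vasey-toward} described the eventual spectrum under the singular cardinal hypothesis. With amalgamation, the dichotomy behind (2) is due to Boney \cite[Section 6]{boney-er}, following Baldwin and Shelah \cite{bs-atomic}. As for methods, Section \ref{op-sec} combines Morley's method with Shelah's counting argument \cite[Theorem I.2.10]{shc}; see \cite{grle} for related local order properties. Section \ref{univ-sec} uses coheir, as in \cite{bg, vasey-inf}. Amalgamating by averages in a universal class is an idea of Shelah \cite[Chapter V]{shaec}, and independent trees of models in such classes appear in \cite{vasey-univ2}. We prove directly everything we need about averages and trees.

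Three things are not settled here. We do not decide whether $H_1$ remains optimal, provably in ZFC, for classes that do have amalgamation. We do not know whether Theorem \ref{univ-ab} holds for all $(<\aleph_0)$-tame AECs. Finally, below $\lambda_0$ we only prove the ``only if'' half of that theorem.

Section \ref{prelim-sec} fixes notation. Theorem \ref{main-ab} is proved in Section \ref{op-sec}, the trichotomy in Section \ref{ss-sec}, and Theorem \ref{univ-ab} in Section \ref{univ-sec}. Section \ref{ex-sec} contains the examples. Hypotheses \ref{op-hyp} and \ref{univ-hyp} are in force throughout their sections. We work in ZFC, and never assume amalgamation, joint embedding, or no maximal models.

\section{Preliminaries}\label{prelim-sec}

We assume familiarity with AECs, as in \cite{baldwin}. Models are nonempty. For $\theta$ infinite, let $h(\theta) := \beth_{(2^\theta)^+}$. This is a strong limit cardinal of cofinality $(2^\theta)^+$.

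\subsection{Galois types and stability}

Let $(K, \le)$ be an AEC. Consider the triples $(\ba, A, N)$ where $N \in K$, $A \subseteq N$, and $\ba$ is a sequence from $N$. Take the least equivalence relation that identifies $(\ba, A, N)$ with $(f(\ba), A, N')$ whenever $f : N \to N'$ is a $K$-embedding fixing $A$ pointwise. The class of $(\ba, A, N)$ is the \emph{Galois type} $\gtp(\ba / A; N)$. We write $\gS^n(M)$ for the set of types over $M$ of $n$-tuples from extensions $N \ge M$, and put $\gS(M) := \gS^1(M)$.

If $\nu \ge \LS(K)$, then over a set of size at most $\nu$ there are at most $2^\nu$ types of length less than $\nu^+$, since each has a representative of size at most $\nu$.

\begin{defin}
Let $\kappa$ be an infinite cardinal and $\lambda \ge \LS(K)$.
\begin{enumerate}
\item $K$ is \emph{$(<\kappa)$-tame} if, for all $M \in K$, distinct members of $\gS(M)$ have distinct restrictions to some subset of $M$ of size less than $\kappa$. It is \emph{$\theta$-tame} if it is $(<\theta^+)$-tame.
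\item $K$ is \emph{(Galois) stable in $\lambda$} if $|\gS(M)| \le \lambda$ for all $M \in K$ of size at most $\lambda$. It is \emph{stable} if it is stable in some $\lambda \ge \LS(K)$.
\item $K$ is \emph{locally stable in $\lambda$} if for all $N \in K$ and all $A \subseteq N$ of size at most $\lambda$, the elements of $N$ realize at most $\lambda$ types over $A$.
\end{enumerate}
\end{defin}

Local stability is what \cite{vasey-inf} calls stability. It follows from stability, and under amalgamation the two are equivalent. As in the Galois Morleyization of \cite{vasey-inf}, we use types over the empty set as formulas.

\begin{notation}
For $p = \gtp(\ba / M; N)$ and a sequence $\bb$ from $M$, let
$$p[\bb] := \gtp(\ba \bb / \emptyset; N).$$
\end{notation}

This is independent of the representative of $p$, and $p[\bb\bc]$ determines both $p[\bb]$ and $p[\bc]$. By renaming elements, $p[\bb] = q[\bb]$ if and only if $p$ and $q$ have the same restriction to the range of $\bb$.

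\subsection{Stretching systems of models}

The next fact is Morley's method applied to the class given by Shelah's presentation theorem; see \cite[Section VII.5]{shc} or \cite[Chapter 4 and Appendix A]{baldwin}.

\begin{fact}\label{morley}
Let $K^*$ be an AEC with $\LS(K^*) \le \theta$, in each of whose models a unary predicate $I$ is linearly ordered by a binary relation $<$. If for every $\nu < h(\theta)$ some model has $|I| \ge \nu$, then every linear order embeds into $(I, <)$ in some model of $K^*$.
\end{fact}

We apply it to diagrams of models which need not have a common extension. Fix $\theta \ge \LS(K)$. A \emph{scheme} calls for the following data over a linear order $I$.

\begin{itemize}
\item At most $\theta$ families, each indexed by some $I^n$ with $0 \le n < \omega$, of models in $K$, of $K$-embeddings between these models, and of elements of these models. The indices of the domain and codomain of an embedding, or of the model containing an element, are prescribed subsequences of its own index.
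\item Requirements, each imposed on all finite tuples of indices of a given order pattern. A requirement is an equation between composites of the embeddings, an equation between images of the named elements, or a condition on the Galois types over $\emptyset$ of sequences of such images.
\end{itemize}

Data meeting the requirements form an \emph{$I$-system}. An $I$-system restricts to a $J$-system for every $J \subseteq I$.

\begin{lem}\label{stretch}
If a scheme has a $\nu$-system for every $\nu < h(\theta)$, then it has an $I$-system for every linear order $I$.
\end{lem}
\begin{proof}
Code a system as one structure, on the disjoint union of $I$ and all the models, by giving each symbol extra argument places for the indices. The vocabulary has size at most $\theta$. Declare one system to be below another if it is a substructure and each of its models is a $\le$-substructure of the corresponding model.

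This is an AEC with L\"owenheim--Skolem number at most $\theta$. Indeed, the axioms are checked in each model separately: restrictions of the embeddings are $K$-embeddings by coherence, unions of them are $K$-embeddings by the chain axioms, and small subsystems are obtained by closing off in $\omega$ steps. The requirements pass to subsystems and to unions of chains, because each involves finitely many indices and Galois types do not change under $\le$-extensions. Now apply Fact \ref{morley}.
\end{proof}

\section{Order properties and stability}\label{op-sec}

\begin{hypothesis}\label{op-hyp}
$K$ is an AEC and $\theta \ge \LS(K)$.
\end{hypothesis}

\subsection{The order property for types}

\begin{defin}\label{op-def}
Let $1 \le n < \omega$. We say that $K$ has the \emph{external $n$-order property of length $\nu$} if there are $M \in K$, types $p_i \in \gS^n(M)$, and sequences $\bb_i$ from $M$ of a common length less than $\theta^+$, for $i < \nu$, such that
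$$p_i[\bb_j] \neq p_j[\bb_i] \quad \text{whenever } i < j < \nu.$$
If in addition every $p_i$ is realized in $M$, we speak of the \emph{internal} $n$-order property. When no length is mentioned, we mean that the property holds for all lengths.
\end{defin}

Condition (2) of Theorem \ref{main-ab} is the failure of the external $1$-order property, for $\theta = \LS(K)$. By contrast, the usual order property \cite[Section 4.1]{vasey-inf} asks, for some fixed $\alpha$, for arbitrarily long sequences of $\alpha$-tuples inside one model such that no increasing pair has the Galois type of a decreasing pair.

\begin{lem}\label{op-unstable}
Suppose that $K$ has the external $n$-order property of every length less than $h(\theta)$. Then for every $\lambda \ge \theta$ there is $M_0 \in K$ of size at most $\lambda$ with $|\gS^n(M_0)| > \lambda$. For the internal property, more than $\lambda$ of these types are realized in a single extension of $M_0$.
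\end{lem}
\begin{proof}
By the Erd\H{o}s--Rado theorem, for each $\nu < h(\theta)$ there are a witness of length $\nu$ and types $r \neq r'$ such that
\begin{equation}\label{hom-eq}
p_i[\bb_j] = r \text{ if } i < j, \qquad p_i[\bb_j] = r' \text{ if } i > j.
\end{equation}
There are at most $2^\theta$ pairs $(r, r')$, fewer than the cofinality of $h(\theta)$, so one pair works for all $\nu$. Consider the scheme consisting of a model $M$, models $N_i$, embeddings $M \to N_i$, $n$-tuples $\ba_i$ in $N_i$, and sequences $\bb_j$ in $M$. Its requirement is \eqref{hom-eq}, where $p_i$ is the type of $\ba_i$ over $M$. By Lemma \ref{stretch}, it has an $I$-system for every linear order $I$.

Take $I$ of size greater than $\lambda$, with a subset $J$ of size $\lambda$ that has a point between any two points of $I \setminus J$. Let $M_0 \le M$ have size at most $\lambda$ and contain $\bb_j$ for all $j \in J$. By \eqref{hom-eq}, the types $p_i \rest M_0$ for $i \in I \setminus J$ are distinct. In the internal case, omit the $N_i$ from the scheme and put the $\ba_i$ in $M$.
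\end{proof}

\subsection{Counting types}

The converse rests on a statement about sets of functions, extracted from the proof of \cite[Theorem I.2.10]{shc}.

\begin{lem}\label{counting}
Let $\chi$ be infinite and $\lambda = \lambda^\chi \ge \beth_2(\chi)$. Let $|B| \le \lambda$ and $|\Gamma| \le \chi$, and let $S$ be a set of more than $\lambda$ functions from $B$ to $\Gamma$. Then there are $f_i \in S$ and $b_i, c_i \in B$, for $i < \chi^+$, such that $f_i(b_j) = f_i(c_j)$ if and only if $i < j$.
\end{lem}
\begin{proof}
As $\lambda^\chi = \lambda$, there is $S_0 \subseteq S$ of size at most $\lambda$ such that every restriction of a member of $S$ to a set of size at most $\chi$ extends to a member of $S_0$. For $F \subseteq S_0$ of size at most $\chi$, let $b \sim_F c$ mean that $f(b) = f(c)$ for all $f \in F$. This relation has at most $2^\chi$ classes, so at most $\beth_2(\chi)$ functions from $B$ to $\Gamma$ are constant on every class. There are at most $\lambda$ sets $F$. Hence there is $g \in S$ which, for each $F$, is nonconstant on some class of $\sim_F$.

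Proceed by induction on $j < \chi^+$. With $F := \{f_i : i < j\}$, choose $b_j \sim_F c_j$ such that $g(b_j) \neq g(c_j)$. Then choose $f_j \in S_0$ agreeing with $g$ on $\{b_i, c_i : i \le j\}$.
\end{proof}

\begin{lem}\label{noop-stable}
Assume that $K$ is $\theta$-tame, $\chi \ge 2^\theta$, and $\lambda = \lambda^\chi \ge \beth_2(\chi)$. If $K$ does not have the external (respectively, internal) $1$-order property of length $\chi^+$, then $K$ is stable (respectively, locally stable) in $\lambda$.
\end{lem}
\begin{proof}
Suppose that $M$ has size at most $\lambda$ and $S \subseteq \gS(M)$ has size greater than $\lambda$. Identify $p \in S$ with the function $\bb \mapsto p[\bb]$ on $B := \fct{\theta}{M}$. By tameness, distinct types give distinct functions. Lemma \ref{counting} yields $p_i \in S$ and $\bb_i, \bc_i \in B$, for $i < \chi^+$, such that $p_i[\bb_j] = p_i[\bc_j]$ if and only if $i < j$. Thus $p_i[\bb_j \bc_j] \neq p_j[\bb_i \bc_i]$ for $i < j$, which is the external property.

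If $K$ is not locally stable in $\lambda$, then after enlarging the parameter set to a model we may assume that all members of $S$ are realized in one $N \ge M$. Let $a_i \in N$ realize $p_i$. The types $\gtp(a_i / N; N)$ then witness the internal property.
\end{proof}

\begin{thm}\label{main}
If $K$ is $\theta$-tame, then the following are equivalent.
\begin{enumerate}
\item\label{m1} $K$ is stable in some cardinal $\ge \theta$.
\item\label{m2} $K$ does not have the external $1$-order property.
\item\label{m3} For some $\nu < h(\theta)$, $K$ does not have the external $1$-order property of length $\nu$.
\item\label{m4} For some $\mu \le \lambda_0 < h(\theta)$, $K$ is stable in every $\lambda \ge \lambda_0$ such that $\lambda^{<\mu} = \lambda$.
\end{enumerate}
The four statements obtained by replacing ``stable'' with ``locally stable'' and ``external'' with ``internal'' are also equivalent to one another.
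\end{thm}
\begin{proof}
The argument is the same in both versions. Lemma \ref{op-unstable} shows that (\ref{m1}) implies (\ref{m3}). Assuming (\ref{m3}), let $\chi := \nu + 2^\theta$. Lemma \ref{noop-stable} gives (\ref{m4}) with $\mu := \chi^+$ and $\lambda_0 := \beth_2(\chi)$. It is clear that (\ref{m4}) implies (\ref{m1}) and that (\ref{m3}) implies (\ref{m2}). Finally, (\ref{m2}) implies (\ref{m1}) by Lemma \ref{noop-stable}, applied to a large enough $\chi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-ab}]
Apply Theorem \ref{main} with $\theta := \LS(K)$.
\end{proof}

\begin{remark}
For a $(<\kappa)$-tame class, let $\theta$ be the least cardinal $\ge \LS(K)$ with $\kappa \le \theta^+$. Then $h(\theta)$ is the bound of \cite[Theorem 4.13]{vasey-inf}, so dropping amalgamation does not increase that bound.
\end{remark}

\section{Superstability}\label{ss-sec}

A tree of types is usually obtained by moving one splitting chain around with automorphisms of a monster model. Here we find the whole tree among the types over a single model, and then stretch it.

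\begin{thm}\label{ss}
Let $K$ be a $(<\kappa)$-tame AEC, and let $\theta \ge \LS(K)$ satisfy $\kappa \le \theta^+$. Then at least one of the following holds.
\begin{enumerate}
\item\label{ss1} For some $\lambda_0 < h(\theta)$, $K$ is stable in every $\lambda \ge \lambda_0$ such that $\lambda^{<\kappa} = \lambda$.
\item\label{ss2} For every $\lambda \ge \theta$, some $M \in K$ of size at most $\lambda$ has $|\gS(M)| \ge \lambda^{\aleph_0}$.
\end{enumerate}
\end{thm}
\begin{proof}
Consider the following scheme. It has a chain $M_0 \le M_1 \le \cdots$ of length $\omega$. For each $s \in I^n$ it has a model $N_s \ge M_n$ and an element $a_s \in N_s$; write $q_s := \gtp(a_s / M_n; N_s)$. For $s \in I^n$ and $i \in I$ it has an embedding $N_s \to N_{s {}^\frown i}$ fixing $M_n$ and sending $a_s$ to $a_{s {}^\frown i}$. For $s, t \in I^n$ it has a sequence $\bb_{s,t} \in \fct{\theta}{M_n}$, with $q_s[\bb_{s,t}] \neq q_t[\bb_{s,t}]$ if $s \neq t$. The inclusions are treated as named embeddings. Assuming that (\ref{ss1}) fails, we will build a $\nu$-system for every cardinal $\nu$ with $\theta \le \nu < h(\theta)$.

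\underline{This is enough.} Let $\lambda \ge \theta$. By Lemma \ref{stretch} there is a $\lambda$-system. Let $M_\omega := \bigcup_n M_n$. For $\eta \in \fct{\omega}{\lambda}$, the direct limit of the $N_{\eta \rest n}$ is a $\le$-extension of $M_\omega$. The common image of the $a_{\eta \rest n}$ realizes in it a type $q_\eta \in \gS(M_\omega)$ extending every $q_{\eta \rest n}$. Take $M \le M_\omega$ of size at most $\lambda$ containing all the $\bb_{s,t}$. The types $q_\eta \rest M$ are distinct, which proves (\ref{ss2}).

\underline{This is possible.} Fix $\nu$. Choose $\lambda = \lambda^{<\kappa} \ge 2^\nu$ and $M$ of size at most $\lambda$ with $|\gS(M)| > \lambda$. Call $X \subseteq \gS(M)$ \emph{large} if $|X| > \lambda$. For $A \subseteq M$, the \emph{$A$-classes} of $X$ are its classes under the relation of having the same restriction to $A$. If $|A| \le \nu$, there are at most $2^\nu \le \lambda$ of them, so a large set has a large $A$-class.

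First, every large $X$ has two large $A$-classes for some $A$ of size less than $\kappa$. Indeed, the union of all the non-large $A$-classes, as $A$ ranges over such sets, has size at most $\lambda$. Take two types in $X$ outside this union and apply tameness.

Second, every large $X$ has at least $\nu$ large $A$-classes for some $A$ of size at most $\nu$. To see this, use the previous paragraph to build an increasing chain $\seq{A_\xi : \xi < \nu}$ of sets of size at most $\nu$ such that some $A_\xi$-class of $X$ contains two large $A_{\xi+1}$-classes. Let $A$ be the union of the chain, and pick a large $A$-class inside each of those two. The resulting pair agrees over $A_\xi$ but not over $A_{\xi+1}$, so it determines $\xi$. Thus there are at least $\nu$ pairs of large $A$-classes, and hence at least $\nu$ such classes.

Write each $p \in \gS(M)$ as $\gtp(a^p / M; N^p)$. By induction on $n$, choose models $M_n \le M$ and $N^p_n \le N^p$ of size at most $\nu$, increasing with $n$, with $M_n \cup \{a^p\} \subseteq N^p_n$. At the same time choose large sets $X_s$ for $s \in \fct{n}{\nu}$, decreasing along branches, such that:
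\begin{itemize}
\item if $p, q \in X_s$, then $(N^p_n, a^p)$ and $(N^q_n, a^q)$ are isomorphic over $M_n$;
\item if $s \neq t$ have length $n$, $p \in X_s$, and $q \in X_t$, then $p \rest M_n \neq q \rest M_n$.
\end{itemize}
The first condition can always be arranged by shrinking, since there are at most $2^\nu$ isomorphism types over $M_n$. For the second, apply the previous paragraph to each $X_s$, let $M_{n+1}$ contain all the resulting sets $A$, and take the $X_{s {}^\frown i}$ inside distinct large classes.

Finally, pick $p_s \in X_s$ and, for $s$ of length $n$, let $N_s := N_n^{p_s}$ and $a_s := a^{p_s}$. For $t = s {}^\frown i$, the embedding of $N_s$ into $N_t$ is an isomorphism from $(N^{p_s}_n, a^{p_s})$ onto $(N^{p_t}_n, a^{p_t})$ over $M_n$, followed by inclusion. Tameness supplies the $\bb_{s,t}$.
\end{proof}

\begin{cor}\label{trichotomy}
Let $K$ be a $(<\aleph_0)$-tame AEC and $\theta := \LS(K)$. Exactly one of the following holds.
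\begin{enumerate}
\item $K$ is stable in no $\lambda \ge \theta$.
\item $K$ is stable in some cardinal below $h(\theta)$, but in no $\lambda \ge \theta$ with $\lambda^{\aleph_0} > \lambda$.
\item For some $\lambda_0 < h(\theta)$, $K$ is stable in all $\lambda \ge \lambda_0$.
\end{enumerate}
\end{cor}
\begin{proof}
Combine Theorem \ref{main} with Theorem \ref{ss} for $\kappa = \aleph_0$.
\end{proof}

\section{Coheir and the spectrum of universal classes}\label{univ-sec}

A \emph{universal class} is a class of structures in a fixed vocabulary $\tau$ that is closed under isomorphisms, substructures, and unions of chains. Ordered by inclusion, it is an AEC with L\"owenheim--Skolem number $|\tau| + \aleph_0$. A structure belongs to the class as soon as its finitely generated substructures do.

Tuples with the same quantifier-free type over $A$ generate, together with $A$, isomorphic structures. Hence Galois types are quantifier-free types and the class is $(<\aleph_0)$-tame, as Boney observed (see \cite{vasey-univ1}).

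\begin{hypothesis}\label{univ-hyp}
$K$ is a stable universal class and $\theta := \LS(K)$.
\end{hypothesis}

\begin{lem}\label{chi}
There is $\chi$ with $2^\theta \le \chi < h(\theta)$ such that, for every $n$, $K$ does not have the external $n$-order property of length $\chi^+$.
\end{lem}
\begin{proof}
Let $K$ be stable in $\lambda$. The type of $\ba b$ over $M$ is determined by the type of $\ba$ over $M$, together with the type of $b$ over a fixed copy of the structure generated by $M \ba$. By induction on $n$, it follows that $|\gS^n(M)| \le \lambda$ whenever $M$ has size at most $\lambda$. Apply Lemma \ref{op-unstable} for each $n$, and use that $h(\theta)$ has uncountable cofinality.
\end{proof}

Fix such a $\chi$, and call a set \emph{small} if it has size at most $\chi$. In this section tuples are finite, $\tp$ denotes quantifier-free type, and $\ba \equiv_A \bb$ means $\tp(\ba / A) = \tp(\bb / A)$. We omit $A$ when it is empty. Sets and tuples lie in members of $K$, which we leave implicit when possible.

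\subsection{Coheir and averages}

\begin{defin}
Let $M \subseteq N$ be in $K$ and $X, Y \subseteq N$. Write $X \nf{M} Y$ if for every tuple $\ba$ from $X$ and every small $B \subseteq M \cup Y$ there is $\ba'$ in $M$ with $\ba' \equiv_B \ba$. We call $X$ \emph{satisfiable over $M$} if $X \nf{M} \emptyset$.
\end{defin}

The relation is preserved when $X$ or $Y$ shrinks, and when $M$ is added to either side.

\begin{lem}\label{nonsplit}
If $\ba \nf{M} Y$, then there is a small $A \subseteq M$ such that for all $\bb, \bc$ from $M \cup Y$, $\bb \equiv_A \bc$ implies $\ba\bb \equiv_A \ba\bc$.
\end{lem}
\begin{proof}
Suppose not. Appending elements of $A$ to the tuples, we find for each small $A \subseteq M$ some $\bb \equiv_A \bc$ in $M \cup Y$ with $\ba\bb \not\equiv \ba\bc$. By induction on $j < \chi^+$, choose such a pair $\bb_j, \bc_j$ for $A = \bigcup_{i<j} \ba_i$. Then choose $\ba_j$ in $M$ with the same type as $\ba$ over $\bigcup_{i \le j} \bb_i \bc_i$. Now $\ba_i \bb_j \equiv \ba_i \bc_j$ if and only if $i < j$. On $\chi^+$ indices the $\bb_j$ have the same length, and this contradicts the choice of $\chi$.
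\end{proof}

The next lemma is where we need the external order property rather than the internal one. It applies to every extension of $M$, whether or not that extension is known to be compatible with $\ba$.

\begin{lem}[Convergence]\label{conv}
Let $\ba$ be satisfiable over $M$, and let $\bd$ be a tuple in any $N \in K$ extending $M$. There is a small $A \subseteq M$ such that $\tp(\ba' \bd)$ is the same for all $\ba'$ in $M$ with $\ba' \equiv_A \ba$.
\end{lem}
\begin{proof}
Let $A_0$ be given by Lemma \ref{nonsplit} for $Y = \emptyset$. If the conclusion fails, choose by induction on $j < \chi^+$ tuples $\ba_j^0, \ba_j^1$ in $M$, both realizing the type of $\ba$ over $A_0 \cup \bigcup_{i<j} \ba_i^0 \ba_i^1$, with $\bd \ba_j^0 \not\equiv \bd \ba_j^1$. Since $2^\theta \le \chi$, after passing to a subsequence we may assume that $r_\ell := \tp(\bd \ba_j^\ell)$ is independent of $j$.

For $j_1 < \dots < j_k$, the type of $\ba_{j_1}^{\ell_1} \dots \ba_{j_k}^{\ell_k}$ over $A_0$ does not depend on $\ell_1, \dots, \ell_k$. This follows by induction on $k$: if $\bb \equiv_{A_0} \bc$ are two choices for the first $k-1$ tuples, then
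$$\ba_{j_k}^{\ell} \bb \equiv_{A_0} \ba \bb \equiv_{A_0} \ba \bc \equiv_{A_0} \ba_{j_k}^{\ell'} \bc.$$
Let $M_0$ be generated by the $\ba_j^0$. By what we have just shown, for each $i < \chi^+$ there is an embedding $g_i : M_0 \to N$ that sends $\ba_j^0$ to $\ba_j^1$ for $j \le i$ and fixes $\ba_j^0$ for $j > i$. Pull back the type of $\bd$ along $g_i$ to get a type $p_i$ over $M_0$. For $i < j$ we have $p_i[\ba_j^0] = r_0 \neq r_1 = p_j[\ba_i^0]$, contradicting the choice of $\chi$.
\end{proof}

\begin{notation}
We denote the common value in Lemma \ref{conv} by $\Av(\ba / M; \bd)$, and say that $A$ \emph{decides} it.
\end{notation}

The value is independent of $A$, since $\tp(\ba / A \cup A')$ is realized in $M$ for any two small $A, A' \subseteq M$. It depends only on $\tp(\ba / M)$ and $\tp(\bd / M)$.

\begin{lem}\label{props} \
\begin{enumerate}
\item\label{uq} Uniqueness: If $X \nf{M} Y$, then $\tp(\ba\bb) = \Av(\ba / M; \bb)$ for all $\ba$ from $M \cup X$ and $\bb$ from $M \cup Y$.
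\item\label{ext} Extension: If $X$ is satisfiable over $M$ and $M \subseteq N \in K$, then some extension of $N$ in $K$ contains a realization $X'$ of $\tp(X / M)$ with $X' \nf{M} N$.
\item\label{cont} Continuity: Assume $X \nf{M} Y$ or $Y \nf{M} X$. For $\ba$ from $X$ and $\bb$ from $Y$, there is a small $A \subseteq M$ such that $\ba' \bb \equiv \ba \bb$ for all $\ba'$ from $X$ with $\ba' \equiv_A \ba$.
\item\label{mix} Assume $X \nf{M} Y$ or $Y \nf{M} X$. If $M \subseteq M' \subseteq X$, $U \cup V \subseteq X$, and $U \nf{M'} V$, then $U \nf{M'} V \cup Y$.
\end{enumerate}
\end{lem}
\begin{proof}
(\ref{uq}) Let $A$ decide the average, and realize $\tp(\ba / A \bb)$ in $M$.

(\ref{ext}) Assign the type $\Av(\ba / M; \bd)$ to each pair of tuples $\ba$ from $X$ and $\bd$ from $N$. Finitely many of these assignments can be met simultaneously in $N$: replace the elements of $X$ involved by elements of $M$ with the same type over the union of the deciding sets. So the assignments form a complete quantifier-free diagram. Every finitely generated substructure of the structure it generates embeds into $N$, so that structure is in $K$. It contains $N$ and, by (\ref{uq}) for $Y = \emptyset$, a realization $X'$ of $\tp(X / M)$. Given $\ba$ from $X$ and a small $B \subseteq N$, a single small $A$ decides $\Av(\ba / M; \bd)$ for all $\bd$ from $B$. Any realization of $\tp(\ba / A)$ in $M$ then has the same type over $B$ as the copy of $\ba$ in $X'$.

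(\ref{cont}) If $Y \nf{M} X$, apply Lemma \ref{nonsplit} to $\bb$. If $X \nf{M} Y$, let $A$ decide $\Av(\ba / M; \bb)$. Then $\ba' \equiv_A \ba$ implies $\Av(\ba' / M; \bb) = \Av(\ba / M; \bb)$, and (\ref{uq}) applies.

(\ref{mix}) Let $\ba$ be from $U$, and let $B \subseteq M' \cup V$ and $C \subseteq Y$ be small. Choose one small $A \subseteq M$ that works in (\ref{cont}) for all pairs $(\ba\bb, \bc)$ with $\bb$ from $B$ and $\bc$ from $C$. There is $\ba'$ in $M'$ with $\ba' \equiv_{A \cup B} \ba$. By the choice of $A$, $\ba' \equiv_{B \cup C} \ba$.
\end{proof}

\subsection{Free trees}

In this subsection, fix infinite cardinals $\sigma$ and $\lambda$ and an increasing chain $\seq{M_i : i \le \sigma}$ in $K$ such that $M_\sigma$ is satisfiable over every $M_i$. The chain need not be continuous. Given embeddings $f_\eta$ of $M_\sigma$ into a common member of $K$, for $\eta \in u \subseteq \fct{\sigma}{\lambda}$, put $X_v := \bigcup_{\eta \in v} f_\eta[M_\sigma]$ for $v \subseteq u$.

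\begin{defin}
For $u$ finite and nonempty, $\seq{f_\eta : \eta \in u}$ is \emph{free} if for all $\eta \in u$ and $i < \sigma$:
\begin{enumerate}
\item[(a)] $f_\eta$ and $f_\rho$ agree on $M_i$ whenever $\rho \in u$ and $\rho \rest i = \eta \rest i$;
\item[(b)] $X_v \nf{f_\eta[M_i]} X_{u \setminus v}$, where $v := \{\rho \in u : \rho \rest (i+1) = \eta \rest (i+1)\}$.
\end{enumerate}
\end{defin}

Nonempty subfamilies of a free family are free.

\begin{lem}\label{free-sat}
If $\seq{f_\eta : \eta \in u}$ is free, $\eta \in u$, and $i \le \sigma$, then $X_u$ is satisfiable over $f_\eta[M_i]$.
\end{lem}
\begin{proof}
As $M_\sigma$ is satisfiable over $M_i$, it suffices to treat $i = \sigma$. We use induction on $|u|$, the case $u = \{\eta\}$ being trivial. Let $\rho \in u$ first differ from $\eta$ at $j$, and let $v$ be the set in (b) for $\rho$ and $j$, so $\eta \notin v$. Let $\ba$ be from $X_v$, let $\bb$ be from $X_{u \setminus v}$, and let $B \subseteq f_\eta[M_\sigma]$ be small. By (a) and (b), there is $\ba'$ in $f_\eta[M_j]$ with $\ba' \bb \equiv_B \ba \bb$. The tuple $\ba'\bb$ lies in $X_{u \setminus v}$, so the induction hypothesis applies to it.
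\end{proof}

\begin{lem}\label{free-exists}
There are $N \in K$ and embeddings $f_\eta : M_\sigma \to N$, for $\eta \in \fct{\sigma}{\lambda}$, such that every finite nonempty subfamily is free.
\end{lem}
\begin{proof}
We show by induction on $|u|$ that a free family indexed by $u$ exists and that its quantifier-free diagram is unique. This suffices: the diagrams for the various $u$ then cohere, and together they generate a directed union of members of $K$.

For $|u| = 1$, take the identity. Otherwise let $i$ be the first coordinate at which the members of $u$ do not all agree. Let $u_0$ consist of those with one particular value at $i$, and let $u_1 := u \setminus u_0$. In a free family all the embeddings agree on $M_i$, with image $M$ say, and $X_{u_0} \nf{M} X_{u_1}$. So uniqueness follows from the induction hypothesis and Lemma \ref{props}(\ref{uq}).

For existence, take free families indexed by $u_0$ and $u_1$, and identify their copies of $M_i$ with one model $M$. By Lemmas \ref{free-sat} and \ref{props}(\ref{ext}), we can place them in a common member of $K$ so that $X_{u_0} \nf{M} X_{u_1}$. Then (a) holds. We check (b) for $\eta \in u_\ell$ and $j < \sigma$.

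If $j \ge i$, the set $v$ is contained in $u_\ell$. We know that $X_v \nf{f_\eta[M_j]} X_{u_\ell \setminus v}$, and Lemma \ref{props}(\ref{mix}) adds $X_{u_{1-\ell}}$ to the right side.

If $j < i$, then $v = u$, and we must see that $X_u$ is satisfiable over $f_\eta[M_j] \subseteq M$. Let $B \subseteq f_\eta[M_j]$ be small. Since $X_{u_0} \nf{M} X_{u_1}$, each tuple from $X_u$ has the same type over $B$ as a tuple from $X_{u_1}$. Now apply Lemma \ref{free-sat} to $u_1$.
\end{proof}

\subsection{The spectrum theorem}

\begin{defin}
Let $\sigma$ be an infinite cardinal. A \emph{forking chain of length $\sigma$} consists of an increasing chain $\seq{M_i : i \le \sigma}$ in $K$ with $M_\sigma$ satisfiable over every $M_i$, an element $a$ of some extension $N^* \in K$ of $M_\sigma$, and tuples $\bc_i$ from $M_{i+1}$ such that
$$\tp(\bc_i a) \neq \Av(\bc_i / M_i; a) \quad \text{for all } i < \sigma.$$
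\end{defin}

\begin{lem}\label{chain-unstable}
If there is a forking chain of length $\sigma$, then $K$ is not stable in any $\lambda \ge \theta$ with $\lambda^\sigma > \lambda$.
\end{lem}
\begin{proof}
Truncating the chain, we may assume that $\sigma$ is least with $\lambda^\sigma > \lambda$. Then $\sigma \le \lambda = \lambda^{<\sigma}$. Take $N$ and the $f_\eta$ from Lemma \ref{free-exists}, with $N$ generated by $X := \bigcup_\eta f_\eta[M_\sigma]$. By Lemma \ref{free-sat}, $X$ is satisfiable over each $f_\eta[M_\sigma]$. By extension, there is an embedding $g_\eta$ of $N$ into an extension of $N^*$ such that $g_\eta \circ f_\eta$ is the identity on $M_\sigma$ and $g_\eta[X] \nf{M_\sigma} N^*$. Let $p_\eta \in \gS(N)$ be the type of $a$, pulled back along $g_\eta$.

Suppose that $\eta$ and $\rho$ first differ at $i$, and put $\bc := g_\eta(f_\rho(\bc_i))$. Freeness of $\seq{f_\eta, f_\rho}$ gives $\bc \equiv_{M_i} \bc_i$ and $\bc \nf{M_i} M_\sigma$. So some tuple from $M_i$ realizes the type of $\bc$ over the union of a set deciding $\Av(\bc / M_\sigma; a)$ and a set deciding $\Av(\bc / M_i; a)$. Therefore
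$$\tp(\bc a) = \Av(\bc / M_\sigma; a) = \Av(\bc / M_i; a) = \Av(\bc_i / M_i; a) \neq \tp(\bc_i a).$$
In other words, $p_\eta$ and $p_\rho$ differ over $f_\rho(\bc_i)$. This tuple depends only on $\rho \rest (i+1)$. Hence all such tuples generate a model of size at most $\lambda$, and over it there are at least $\lambda^\sigma$ types.
\end{proof}

By Lemma \ref{noop-stable}, $K$ is stable in every strong limit cardinal of cofinality $\chi^+$. So there is no forking chain of length $\chi^+$.

\begin{defin}
Let $\kappa(K) \le \chi^+$ be the least infinite cardinal that is not the length of a forking chain.
\end{defin}

\begin{thm}\label{univ}
Let $\kappa := \kappa(K)$ and $\lambda \ge \theta$.
\begin{enumerate}
\item If $K$ is stable in $\lambda$, then $\lambda^{<\kappa} = \lambda$.
\item If $\lambda^{<\kappa} = \lambda$ and $\lambda \ge \beth_2(\chi)$, then $K$ is stable in $\lambda$.
\end{enumerate}
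\end{thm}
\begin{proof}
The first part is Lemma \ref{chain-unstable}. For the second, let $M \in K$ have size at most $\lambda$. Closing off in $\chi^+$ steps shows that each subset of $M$ of size at most $2^\chi$ lies in a substructure of size at most $2^\chi$ over which $M$ is satisfiable. For every sequence $s$ of tuples from $M$ of length less than $\kappa$, choose such a substructure $M_s$. Do this by induction on the length of $s$, so that $M_s$ contains the entries of $s$ and contains $M_t$ for every proper initial segment $t$ of $s$. There are at most $\lambda^{<\kappa} = \lambda$ sequences $s$.

Say that $\tp(a / M) \in \gS(M)$ is \emph{based on $s$} if $\tp(\bc a) = \Av(\bc / M_s; a)$ for all $\bc$ from $M$. A type based on $s$ is determined by its restriction to $M_s$, so there are at most $\beth_2(\chi) \le \lambda$ of them. It remains to see that every type is based on some $s$.

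Suppose that $\tp(a / M)$ is not. By induction on $i < \kappa$, choose $\bc_i$ witnessing that it is not based on $s_i := \seq{\bc_j : j < i}$. The models $M_{s_i}$, followed by $M$, form with $a$ and the $\bc_i$ a forking chain of length $\kappa$. This contradicts the definition of $\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{univ-ab}]
Take $\kappa := \kappa(K)$ and $\lambda_0 := \beth_2(\chi)$. Then $\kappa \le \lambda_0 < h(\theta)$ by Lemma \ref{chi}, and Theorem \ref{univ} applies.
\end{proof}

Galois Morleyization carries the theorem beyond universal classes. An AEC \emph{admits intersections} \cite{bs-nonlocal} if for every nonempty $A \subseteq N$, the intersection $\cl^N(A)$ of all $M \le N$ containing $A$ is itself a $\le$-substructure of $N$. It is \emph{$(<\aleph_0)$-short over the empty set} if the Galois type over $\emptyset$ of any sequence is determined by the types of its finite subsequences.

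\begin{cor}\label{short-cor}
Theorem \ref{univ-ab} holds for every stable AEC $K^0$ that admits intersections and is $(<\aleph_0)$-short over the empty set.
\end{cor}
\begin{proof}
Let $\theta_0 := \LS(K^0)$. There are at most $2^{\theta_0}$ Galois types of $n$-tuples over $\emptyset$, so $\theta_0$ many $n$-ary relations suffice to code the type of each $n$-tuple. View the members of $K^0$ as structures for these relations alone, and let $K^1$ be the class of structures that embed into one of them. Closures commute with $K^0$-embeddings. By shortness, every isomorphism between $A \subseteq N$ and $A' \subseteq N'$ in the new vocabulary therefore extends to an isomorphism from $\cl^N(A)$ onto $\cl^{N'}(A')$.

Call an embedding $f$ of $A \in K^1$ into $C \in K^0$ a \emph{hull} if $C = \cl^C(f[A])$. By the last paragraph, if $A \subseteq A' \in K^1$, then any hull $A \to C$ extends to a hull $A' \to C'$ with $C \le C'$. The union of a chain of hulls is a hull. It follows that $K^1$ is closed under unions of chains, so it is a universal class.

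If $A \to C$ is a hull, then $C$ has size at most $|A| + \theta_0$, and every type of $K^1$ over $A$ is induced by a type of $K^0$ over $C$. Conversely, by shortness, distinct types over $M \in K^0$ remain distinct in $K^1$. So the two classes are stable in the same cardinals $\lambda \ge \theta_0$, and we apply Theorem \ref{univ-ab} to $K^1$.
\end{proof}

\section{Examples}\label{ex-sec}

\subsection{The bounds are optimal}

Like Leung \cite{leung}, we start from Morley's coding of the cumulative hierarchy. We use it as the set of distances of an ultrametric space, which makes $\mu$ large as well as $\lambda_0$.

\begin{prop}\label{sharp}
Let $\theta$ be infinite, $\beta < (2^\theta)^+$, and $\chi := \beth_\beta$. There is a universal class $K$ with $\LS(K) = \theta$ such that, for $\lambda \ge \theta$, both stability and local stability in $\lambda$ are equivalent to $\lambda^\chi = \lambda$.
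\end{prop}
\begin{proof}
Let $\alpha := \omega + \beta$, so $|V_\alpha| = \chi$. A model has two sorts $P$ and $Y$, either of which may be empty, with the following structure.
\begin{itemize}
\item Each $p \in P$ has a rank below $\alpha$. It is coded by $\theta$ unary predicates, through a fixed injection of $\alpha$ into the power set of $\theta$.
\item $E$ is a binary relation on $P$, and if $p \mathrel{E} q$ then $p$ has smaller rank than $q$. For distinct $p, q \in P$, the element $w(p,q) \in P$ is an $E$-predecessor of exactly one of them.
\item $<$ is a linear order on $P$.
\item For distinct $x, y \in Y$ we have $d(x,y) = d(y,x) \in P$. For distinct $x, y, z \in Y$ we have $d(x,z) \le \max(d(x,y), d(y,z))$.
\end{itemize}
On all other arguments, relations fail and functions return their first argument. This is a universal class. Since $E$ is well-founded and extensional, $P$ embeds into $V_\alpha$, so $|P| \le \chi$. Conversely, $V_\alpha$ with any linear order can serve as $P$.

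Suppose that $\lambda^\chi = \lambda$ and $M$ has size at most $\lambda$. In an extension generated over $M$ by one element $x$, there are at most $2^\chi$ possibilities for the first sort over $P^M$, and the second sort gains at most $x$. If it does gain $x$, choose $Z \subseteq Y^M$ of size at most $\chi$ on which $d(x, \cdot)$ takes all its values. For $y \in Y^M \setminus Z$,
$$d(x,y) = \min_{z \in Z} \max(d(x,z), d(z,y)),$$
the minimum being attained when $d(x,z) = d(x,y)$. So $|\gS(M)| \le 2^\chi \cdot \lambda^\chi = \lambda$.

Suppose that $\lambda^\chi > \lambda$, and let $\sigma \le \chi$ be least with $\lambda^\sigma > \lambda$. Order $P := V_\alpha$ so that it contains a decreasing sequence $\seq{p_i : i < \sigma}$. Let $Y := \fct{\sigma}{\lambda}$, and let $d(\eta, \rho) := p_i$ when $\eta$ and $\rho$ first differ at $i$. The $p_i$ and the eventually zero sequences form a set of size $\lambda$, over which all members of $Y$ have distinct types.
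\end{proof}

\begin{cor}
For no infinite $\theta$ can $h(\theta)$ be replaced by a smaller bound on $\mu$ or $\lambda_0$ in Theorem \ref{main}, on $\kappa$ or $\lambda_0$ in Theorem \ref{univ-ab}, or on $\lambda_0$ in Corollary \ref{trichotomy}. The first stability cardinals of the stable $\theta$-tame AECs with L\"owenheim--Skolem number $\theta$ have supremum exactly $h(\theta)$.
\end{cor}
\begin{proof}
In Proposition \ref{sharp}, the first stability cardinal is at least $2^\chi$. If $\mu < \chi$ is infinite, then strong limit cardinals $\lambda$ of cofinality $\mu^+$ satisfy $\lambda^{<\mu} = \lambda < \lambda^\chi$. So $\mu$ and $\kappa$ must be at least $\chi$. The subclass with $Y = \emptyset$ is stable in all $\lambda \ge 2^\chi + \theta$. It is not stable in $\beth_\gamma$ when $\gamma < \beta$ and $\beth_\gamma \ge \theta$, since the members of $V_{\omega+\gamma+1}$ have distinct types over $V_{\omega+\gamma}$. Now let $\beta$ vary.
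\end{proof}

\subsection{The usual order property}

Without amalgamation, stability neither implies nor follows from failure of the usual order property. One half is easy. Take the universal class in which a unary predicate holds of at most one point, and a binary relation joins that point to an arbitrary set. The quantifier-free types in any one model are determined by equality and two unary predicates, so the usual order property fails. But there are $2^\lambda$ types over a model of size $\lambda$ in which the predicate is empty.

For the other half, we attach information to pairs in such a way that the type of a single element cannot retain it.

\begin{prop}\label{hidden-ex}
There is a $(<\aleph_0)$-tame AEC $K$ with $\LS(K) = \aleph_0$ that is stable in every infinite $\lambda$, has the usual order property, and for every infinite $\lambda$ has a model $M$ of size $\lambda$ with $|\gS^2(M)| = 2^\lambda$.
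\end{prop}
\begin{proof}
A model is a graph with extra structure, subject to the following rules.
\begin{enumerate}
\item[(a)] Each vertex has at most one neighbor, its \emph{mate}. Each edge is red or blue.
\item[(b)] There is an equivalence relation on the red edges, whose classes we call \emph{labels}. There is a binary relation $R$ on the labels.
\item[(c)] There is a partial injection from red edges to vertices. We say that an edge \emph{points to} its image. No edge points to one of its own endpoints.
\item[(d)] If $e$ points to an endpoint of a red edge $e'$, then $e$ and $e'$ have the same label.
\item[(e)] Every vertex has a mate or is pointed to.
\end{enumerate}
Finitely many relations on the vertices code all this. Rules (a)--(d) are universal and (e) is $\forall\exists$. So the models, ordered by substructure, form an AEC $K$ with $\LS(K) = \aleph_0$. Letting $R$ be a long linear order gives the usual order property for pairs. Over a model consisting of $\lambda$ red edges with distinct labels, a new red edge may be $R$-related to any set of old labels. This gives $2^\lambda$ types of pairs.

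Now let $M \le N$ and $x \in N \setminus M$. There are three cases, and the quantifier-free type of $x$ over $M$ tells which one holds.

\underline{Case 1: $x$ has a mate $y$ in $M$.} Then $M \cup \{x\} \le N$. This model is determined over $M$ by $y$, the color of $\{x,y\}$, the edge of $M$ pointing to $x$ (if any), and the vertex of $M$ to which $\{x,y\}$ points (if any). There is no choice of label: $y$ has no mate in $M$, so an edge of $M$ points to it, and (d) applies.

\underline{Case 2: $x$ has no mate in $M$, but an edge of $M$ points to $x$.} Again $M \cup \{x\} \le N$, and this model is determined by that edge.

\underline{Case 3: otherwise.} We call $x$ \emph{detached}. We change $N$ by passing to extensions and to substructures containing $M \cup \{x\}$, which preserves the Galois type of $x$ over $M$.

If $x$ has a mate $y$, pass to $M \cup \{x, y\}$, where nothing points to $x$. Then add a new red edge pointing to $x$. Give it the label of $\{x,y\}$ if that edge is red, and a new label otherwise. So we may assume that some edge $e \not\subseteq M$ points to $x$. Pass to $M \cup e \cup \{x\}$, where $x$ has no mate. Add a new vertex $z$, joined to $x$ by a blue edge. Finally, pass to $M \cup \{x, z\}$. This is the disjoint union of $M$ and a blue edge. Hence all detached elements have the same type.

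Thus Galois types of elements over $M$ are determined by quantifier-free types, which gives $(<\aleph_0)$-tameness. The three cases give at most $\|M\| + \aleph_0$ types.
\end{proof}

\subsection{A gap in the spectrum}

A variation on the last example shows that Theorem \ref{univ-ab} and Corollary \ref{trichotomy} fail for $\LS(K)$-tame AECs.

\begin{prop}\label{gap-ex}
There is an $\aleph_1$-tame AEC $K$ with $\LS(K) = \aleph_1$ that is stable in every uncountable strong limit cardinal of cofinality $\aleph_0$, and in no strong limit cardinal of cofinality $\aleph_1$.
\end{prop}
\begin{proof}
Using $\aleph_1$ further relations, add the following to (a)--(e), and again order the class by substructure.
\begin{enumerate}
\item[(f)] $R$ is a strict partial order $\prec$ in which the predecessors of each label form a chain. Each label has a \emph{height} in $\omega_1 + 1$, and heights strictly increase along $\prec$.
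\item[(g)] Each blue edge has a \emph{shade} $\gamma < \omega_1$. If $e$ points to an endpoint of a blue edge of shade $\gamma$, then all predecessors of the label of $e$ have height less than $\gamma$.
\end{enumerate}
Cases 1 and 2 are as before, except that the shade must be recorded. They give at most $\|M\| + \aleph_1$ types, each determined by its quantifier-free type.

Let $x$ be detached over $M$. The \emph{label of $x$} is that of a red edge containing $x$ or pointing to $x$, if there is one; by (d) it is well defined. The \emph{trace} of $x$ is the set of labels of $M$ that precede the label of $x$, and is empty if $x$ has no label. Call $x$ \emph{bounded} if the heights in its trace are bounded below $\omega_1$.

If $x$ is bounded, the reduction of Case 3 goes through. When a new label is needed, we make it incomparable with all others, and we give $\{x,z\}$ a large enough shade. So all bounded elements have the same type.

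If $x$ is unbounded, then by (g) it lies on no blue edge. Reduce to $M \cup e \cup \{x\}$ as before. Add a red edge $\{x,y\}$ with the label of $e$, and pass to $M \cup \{x,y\}$. This label has height $\omega_1$, so it has no successors. The resulting model is therefore determined by the \emph{invariant} of $x$: its trace, together with its label if that label occurs in $M$.

Conversely, the Galois type determines whether $x$ is unbounded and, if so, its invariant. Indeed, let $M \cup \{x\} \subseteq N \le N'$. If $x$ has a label in $N$, it has the same label in $N'$. If $x$ is unbounded in $N'$, then it lies on no blue edge, so by (e) it already has a label in $N$.

A trace has size at most $\aleph_1$. Given two detached elements with different types over $M$, choose $M_0 \le M$ of size at most $\aleph_1$ in which all labels from their traces occur, as well as their own labels if those occur in $M$. Over $M_0$ they are still detached, and their traces and invariants are unchanged. So their types over $M_0$ differ. This proves $\aleph_1$-tameness.

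Let $\lambda$ be an uncountable strong limit of cofinality $\aleph_0$ and $\|M\| \le \lambda$. Write the set of labels of $M$ as $\bigcup_{n<\omega} L_n$ with $|L_n| < \lambda$. The trace of an unbounded element meets some $L_n$ in an uncountable set, and it is the downward closure of that set. So there are at most $\sum_n 2^{|L_n|} \le \lambda$ such traces, and $K$ is stable in $\lambda$.

Let $\lambda$ be a strong limit of cofinality $\aleph_1$, so $\lambda^{\aleph_0} = \lambda$. Let $M$ consist of one red edge for each node of the tree $\fct{<\omega_1}{\lambda}$, with distinct labels ordered as in the tree and heights given by lengths. Each of the $\lambda^{\aleph_1} > \lambda$ branches of length $\omega_1$ is the trace of an endpoint of a new red edge. So $K$ is not stable in $\lambda$.
\end{proof}

\end{document}
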